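\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}

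\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rem}{Rem}

\title[Ricci Bounds and the Entropic Measure Class]{A Lack of Ricci Bounds in the Measure Class of the Entropic Measure, in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entropic measures of von Renesse and Sturm on Wasserstein space over the interval or over a closed Riemannian manifold. We show that any reference measure with a generalized Ricci lower bound, even a local one or one with negative dimension parameter, is singular to all of the entropic measures. In particular, no weighting or restriction of an entropic measure has such a bound. This proves a conjecture of Chodosh in a strong form, and is new already over the interval.
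\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Otto \cite{Otto}, the space $\cP(M)$ of probability measures on a compact manifold, with the $2$-Wasserstein distance $d^W$, has been viewed as an infinite dimensional Riemannian manifold. The analogy does not supply a volume measure, so the Lott-Villani-Sturm definition of Ricci lower bounds \cite{LV,Sturm1} applies only once a reference measure has been chosen. Natural candidates are the entropic measures $\PP^\beta$, $\beta>0$, built by von Renesse and Sturm \cite{vRS} over $[0,1]$ and by Sturm \cite{Sturm2} over a compact manifold. They are the reversible measures of the Wasserstein diffusion \cite{vRS,Sturm3}, and their formal description as Gibbs measures suggests that they should have Ricci curvature bounded below.

Chodosh \cite{Chodosh} proved that this is false over the interval, and conjectured that it is false over every compact Riemannian manifold. We have not found the conjecture settled in the literature (the recent curvature condition of Martin \cite{Martin} is a different notion, concerning stochastic flows). Even over the interval, the proof in \cite{Chodosh} leaves a natural question, because it rests on events of vanishing probability. Could a Ricci bound appear after multiplying $\PP^\beta$ by a weight, discarding a bad set, or localizing? We will show that it cannot, in any dimension.

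Our main theorem is the following. Its hypothesis, given in Definition \ref{defi:BM}, is a weak consequence of a Ricci lower bound.

\begin{theo}\label{theo:main}
Let $M$ be either $[0,1]$ or a closed connected Riemannian manifold of dimension $n\geq 1$. Suppose that a finite Borel measure $\fm$ on $\cP(M)$ satisfies the weak Brunn-Minkowski inequality in an open set $\cO\subset\cP(M)$. Then there is a Borel set $\cN$ with
\[ \fm(\cO\setminus\cN)=0\qquad\text{and}\qquad \PP^\beta(\cN)=0\quad\text{for every }\beta>0. \]
\end{theo}

Nothing is assumed about the support of $\fm$. As a consequence we have:

\begin{coro}\label{coro:main}
Let $K\in\RR$ and $N\in(-\infty,0)\cup[1,\infty]$. If $(\cP(M),d^W,\fm)$ satisfies $\CD(K,N)$, then $\fm$ is singular to every $\PP^\beta$. In particular, there is no $\beta>0$ and no probability density $\rho$ such that $(\cP(M),d^W,\rho\,\PP^\beta)$ has generalized $\Ric\geq K$.
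\end{coro}

The case $\rho=1$, $N=\infty$ is Chodosh's theorem over the interval and his conjecture over closed manifolds. Singular measures with Ricci bounds do exist, for example the image of the volume under $x\mapsto\delta_x$. We do not treat the limiting case $N=0$, or manifolds with boundary other than the interval.

\subsection{Optimal Transport and Ricci Bounds}

We refer to \cite{Villani} for background. For $A,B\subset\cP(M)$, let $Z_t(A,B)$ be the set of points $\mu_t$ on geodesics $(\mu_s)_{s\in[0,1]}$ with $\mu_0\in A$ and $\mu_1\in B$.

\begin{defi}\label{defi:BM}
We say that $\fm$ satisfies the \emph{weak Brunn-Minkowski inequality} in $\cO$ if there is $\kappa\geq1$ such that
\begin{equation}\label{eq:BM}
\fm(Z_t(A,B))\geq(1-\kappa t\varrho^\kappa)\,\fm(A)
\end{equation}
for all $t\in(0,1)$, $\varrho\geq1$ and compact $A,B\subset\cO$ with $\fm(B)\geq\fm(A)/\varrho$.
\end{defi}

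By inner regularity, \eqref{eq:BM} extends to Borel sets, with inner measure on the left.

Recall that generalized $\Ric\geq K$, or $\CD(K,\infty)$, asks that any two probability measures absolutely continuous with respect to $\fm$ be joined by a Wasserstein geodesic along which $\Ent(\cdot|\fm)$ is $K$-convex. It follows from $\CD(K,N)$ with $N\geq 1$. If we join the normalized restrictions of $\fm$ to $A$ and $B$, the measure at time $t$ is concentrated on $Z_t(A,B)$, so Jensen's inequality gives
\[ \log\fm(Z_t(A,B))\geq(1-t)\log\fm(A)+t\log\fm(B)-\tfrac12|K|t(\diam M)^2. \]
This implies \eqref{eq:BM}, and it uses convexity only for endpoints concentrated in $\cO$.

For $N<0$, Ohta \cite[Section 4]{Ohta} shows that $\CD(K,N)$ implies a Brunn-Minkowski inequality. For $A,B$ in a ball which is small in terms of $K$ and $N$, it gives
\[ \fm(Z_t(A,B))^{1/N}\leq(1+Ct)\,\fm(A)^{1/N}+Ct\,\fm(B)^{1/N}, \]
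with $C=C(K,N)$. This again implies \eqref{eq:BM}. Finitely many such balls cover $\cP(M)$, so Corollary \ref{coro:main} follows from Theorem \ref{theo:main}.

Our information about geodesics comes from displacement interpolation and Mather's shortening lemma.

\begin{theo}[{\cite[Corollaries 7.22 and 8.2]{Villani}}]\label{theo:mather}
Let $M$ be closed and let $\mu_t$ be a geodesic in $\cP(M)$. There is a random minimizing geodesic $\gamma:[0,1]\to M$ such that $\gamma(t)$ has law $\mu_t$ and $(\gamma(0),\gamma(1))$ is an optimal coupling. Any two geodesics $\gamma,\gamma'$ in the support of its law satisfy
\[ d(\gamma(1),\gamma'(1))\leq\frac{C_M}{t}\,d(\gamma(t),\gamma'(t)),\qquad 0<t\leq\tfrac12, \]
where $C_M$ depends only on $M$.
\end{theo}

\subsection{Entropic Measure}

Let $m$ be the normalized volume of $M$. Take independent random variables $z_1,z_2,\dots$ with law $m$ and $V_1,V_2,\dots$ with density $\beta(1-v)^{\beta-1}$ on $[0,1]$, and put
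\[ R_k=\prod_{i\leq k}(1-V_i),\qquad\lambda_k=V_kR_{k-1},\qquad\nu=\sum_{k\geq1}\lambda_k\delta_{z_k}. \]
Then $\nu$ is the Dirichlet process \cite{Sethuraman}, and $R_k=\sum_{i>k}\lambda_i$. By the law of large numbers and the Borel-Cantelli lemma, almost surely
\begin{equation}\label{eq:masses}
\log\lambda_k\sim\log R_k\sim-k/\beta.
\end{equation}
We write $\omega=(\lambda_k,z_k)_{k\geq1}$ and denote its law by $\bP$. The configuration obtained by replacing $z_k$ with $z$ is written $\omega^{k,z}$.

Over $[0,1]$, the measure $\PP^\beta$ is the law of $g_*m$, where $g(s)=\nu([0,s])$.

Over a closed manifold, put $c=d^2/2$. By McCann's theorem \cite{McCann}, each $\nu\in\cP(M)$ has \emph{potentials} $\varphi,\psi$, satisfying
\begin{equation}\label{eq:conj}
\varphi(x)=\min_y[c(x,y)-\psi(y)],\qquad\psi(y)=\min_x[c(x,y)-\varphi(x)],
\end{equation}
such that $S(y)=\exp_y(-\nabla\psi(y))$ pushes $m$ forward to $\nu$. They are unique up to adding a constant to $\varphi$ and subtracting it from $\psi$. We set
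\[ T(x)=\exp_x(-\nabla\varphi(x)),\qquad\mu=\fC(\nu):=T_*m. \]
Following \cite{Sturm2}, $\PP^\beta$ is the law of $\mu$ when $\nu$ is the Dirichlet process.

\subsection{Heuristics}

By Theorem \ref{theo:mather}, a point in the interior of a geodesic is at least as spread out as the endpoint, up to a factor $C_M/t$ in scale. By \eqref{eq:BM}, most points are interior points of geodesics ending in any given set which is not too small. Thus a Ricci bound forces typical nearby measures to look alike at all small scales. This is in the spirit of Borell's lemma for convex measures \cite{Borell}. The idea of using a feature which persists along geodesics comes from \cite{Chodosh}.

Samples of $\PP^\beta$ do not look alike. We will see that they put considerable mass in exponentially small balls, and that moving a single small atom of $\nu$ breaks up such a cluster at a prescribed scale. The existence of clusters is the delicate point, since we assume nothing about the curvature or the cut locus of $M$.

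Several tools are adapted from elsewhere. Lemma \ref{lemm:stab} is a variant, with a direct proof, of the stability estimates in \cite{DM,KLM} and of the comparison principle for potentials (see \cite{LS}). We also use ball carving as in \cite{Bartal}, the packing argument of Danzer and Gr\"unbaum \cite{DG}, and Minty's parametrization of monotone graphs \cite{Minty}.

\section{Proof of Theorem \ref{theo:main} over the Interval}

The map $g\mapsto g_*m$ identifies $\cP([0,1])$ isometrically with the convex set $\cG_0\subset L^2([0,1])$ of nondecreasing functions with values in $[0,1]$, and geodesics are line segments \cite{Chodosh}. Let $\cJ$ be the set of $g\in\cG_0$ which have a unique largest jump in $(0,1)$, at a point $u(g)$, and which have $O(\log(1/\eps))$ jumps of size at least $\eps$ as $\eps\to0$. By \eqref{eq:masses}, $\PP^\beta(\cJ)=1$. Moreover, $u$ is uniformly distributed under $\PP^\beta$.

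It suffices to show that the image of $\fm|_{\cJ\cap\cO}$ under $u$ is purely atomic. Indeed, we may then take $\cN$ to be the complement of $\cJ$ together with the preimage of the atoms.

Suppose not. Then there are a compact $A\subset\cJ\cap\cO$ with $\fm(A)>0$ and constants $\eps_0,C>0$ such that $u_*(\fm|_A)$ has no atoms, and every $g\in A$ has largest jump at least $\eps_0$ and at most $C\log(2/\eps)$ jumps of size at least $\eps$, for all $\eps\leq 1$. Divide $(0,1)$ into intervals $I_1,\dots,I_\ell$ so that each $B_i=A\cap u^{-1}(I_i)$ has measure $\fm(A)/\ell$, and put $t=1/(4\kappa\ell^\kappa)$.

By \eqref{eq:BM}, $Z_t(A,B_i)$ has measure at least $\frac34\fm(A)$. It lies within distance $t$ of the compact set $A$, so for large $\ell$ its part outside of $A$ has measure at most $\frac14\fm(A)$. Each of its elements has a jump of size at least $t\eps_0$ in $I_i$. Summing over $i$, we find
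\[ \frac\ell2\leq C\log\frac{2}{t\eps_0}=O(\log\ell), \]
which is false for large $\ell$. \qed

\section{Higher Dimensional Setting}

From now on $M$ is closed. Balls $B(y,r)$ are closed, and $C$ denotes a constant which may change from line to line. In this section it depends only on $M$ unless we say otherwise.

\subsection{Reduction to Three Propositions}

For $\mu\in\cP(M)$ and $f:M\to[0,1]$, define
\[ Q(\mu,s)=\max_{y\in M}\mu(B(y,s)),\qquad\Phi_f(\mu,s)=\int f(y)\,\mu(B(y,s))\,d\mu(y). \]
For each integer $h\geq1$, fix a maximal $e^{-h}$-separated set $Y_h\subset M$. The \emph{bumps of level $h$} are the functions
\[ f=\min\{1,(3-e^hd(\cdot,y))_+\},\qquad y\in Y_h. \]
They are $e^h$-Lipschitz, and their sum is at most $C$.

\begin{defi}
A Borel set $E\subset\cP(M)$ is \emph{rigid} if there are $b,h_0$ such that
\begin{equation}\label{eq:rigid}
\Phi_f(\mu,s)\leq\Phi_f(\mu',h^bs)+h^{-5}
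\end{equation}
whenever $h\geq h_0$, $f$ is a bump of level $h$, $e^{-h^2}\leq s\leq1$, and $\mu,\mu'\in E$ satisfy $d^W(\mu,\mu')\leq e^{-3h}$.
\end{defi}

\begin{prop}\label{prop:rigid}
Let $\fm$ satisfy the weak Brunn-Minkowski inequality in $\cO$. Let $\cK\subset\cO$ be a compact set which can be covered by $\exp(O(\log^2(1/r)))$ balls of radius $r$ as $r\to0$. Then $\fm$-almost all of $\cK$ is covered by countably many rigid sets.
\end{prop}

\begin{prop}\label{prop:finite}
If $E$ is rigid, then $\sum_kQ(\mu,e^{-k})<\infty$ for $\PP^\beta$-almost every $\mu\in E$.
\end{prop}

\begin{prop}\label{prop:infinite}
For $\PP^\beta$-almost every $\mu$, we have $\sum_kQ(\mu,e^{-k})=\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Write $W_1$ for the $1$-Wasserstein distance. For $j\geq1$, consider the compact set of $\nu$ which, for every $k$, lie within $W_1$-distance $je^{-k/j}$ of a measure carried by $k$ points. It satisfies the covering bound of Proposition \ref{prop:rigid}: take $k=O(\log(1/r))$ and discretize the positions and masses. By Lemma \ref{lemm:stab} below, $\fC$ is H\"older continuous, so the image $\cK_j$ of this set under $\fC$ is compact and satisfies the same bound. By \eqref{eq:masses}, $\bigcup_j\cK_j$ has full $\PP^\beta$-measure for every $\beta$.

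Since $\cO$ is $\sigma$-compact, Proposition \ref{prop:rigid} covers $\fm$-almost all of $\cO\cap\bigcup_j\cK_j$ by countably many rigid sets. By Propositions \ref{prop:finite} and \ref{prop:infinite}, these are null for every $\PP^\beta$. Let $\cN$ be their union together with the complement of $\bigcup_j\cK_j$.
\end{proof}

\subsection{Estimates for Potentials}

For a pair satisfying \eqref{eq:conj}, we define the \emph{defect}
\[ D(x,y)=c(x,y)-\varphi(x)-\psi(y)\geq0. \]
A vector $v\in T_xM$ is \emph{minimizing} if $|v|=d(x,\exp_xv)$. We use the following standard facts \cite{McCann,CMS}. If $v$ is minimizing from $x$ to $y$, then
\begin{equation}\label{eq:semiconcave}
c(\exp_xe,y)\leq c(x,y)-\bangle{v,e}+C|e|^2\qquad\text{for all }e\in T_xM.
\end{equation}
The superdifferential of $c(\cdot,y)$ at $x$ is the convex hull of these vectors $-v$. All potentials are uniformly Lipschitz and uniformly semiconcave. Where $\varphi$ is differentiable, $T(x)$ is the only zero of $D(x,\cdot)$, and $-\nabla\varphi(x)$ is the only minimizing vector to it. For almost every $x$, $T(x)$ is not a cut point of $x$. The same statements hold for $\psi$ and $S$. In particular, if $z$ is an atom of $\nu$, its \emph{cell} $\{y:D(z,y)=0\}$ has $m$-measure $\nu(\{z\})$.

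At a point of differentiability of $\varphi$, let
\[ \Delta_\eps(x)=\sup\{|v+\nabla\varphi(x)|:v\text{ is minimizing and }D(x,\exp_xv)\leq\eps\}. \]
Thus $D(x,y)\leq\eps$ implies $d(y,Tx)\leq C\Delta_\eps(x)$.

\begin{lemm}\label{lemm:approx}
If $0<\eps\leq r\leq\diam M$, then $\int_B\Delta_\eps\,dm\leq Cr^n\sqrt{\eps/r}$ for every ball $B$ of radius $r$. In particular, $\int_M\Delta_\eps\,dm\leq C\sqrt\eps$. The same holds with the roles of $\varphi$ and $\psi$ exchanged.
\end{lemm}

\begin{proof}
We work in finitely many fixed charts. Let $e$ be a Euclidean unit vector, let $\theta>0$ be small, and let $v$ be minimizing from $x$ to $y$. By \eqref{eq:conj} and \eqref{eq:semiconcave},
\[ \varphi(x\pm\theta e)\leq\varphi(x)+D(x,y)\mp\theta\bangle{v,e}+C\theta^2. \]
Therefore
\begin{equation}\label{eq:basic}
\theta\,|\bangle{v+\nabla\varphi(x),e}|\leq D(x,y)+\Rem_\theta(x),
\end{equation}
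where
\[ \Rem_\theta(x)=C\theta^2+\sum_\pm|\varphi(x\pm\theta e)-\varphi(x)\mp\theta\,\partial_e\varphi(x)|. \]
By semiconcavity, $\partial_e\varphi$ has total variation at most $C$ on each segment $\ell$ parallel to $e$, so $\int_\ell\Rem_\theta\leq C\theta^2$. Integrating \eqref{eq:basic} for the $n$ coordinate directions gives $\int_B\Delta_\eps\,dm\leq C(\eps r^n/\theta+\theta r^{n-1})$. Take $\theta$ to be a small multiple of $\sqrt{\eps r}$.
\end{proof}

We write $\|\cdot\|$ for the total variation norm, and mark by a prime the objects attached to a second measure $\nu'$.

\begin{lemm}\label{lemm:stab}
Let $w=\varphi'-\varphi$ and $J=\int w\,d(\nu'-\nu)$. Then:
\begin{enumerate}
\item[(a)] $W_1(\nu,\nu')^2+(\osc w)^{n+1}\leq CJ$.
\item[(b)] $\|D-D'\|_\infty\leq\osc w\leq C\min\{\|\nu-\nu'\|^{1/n},W_1(\nu,\nu')^{1/(n+1)}\}$.
\item[(c)] $d^W(\mu,\mu')^2\leq C\int d(Tx,T'x)\,dm(x)\leq C\sqrt{\osc w}$.
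\item[(d)] If $\nu'-\nu=\lambda(\delta_{z'}-\delta_z)$ with $\lambda>0$, then $w$ attains its maximum at $z'$ and its minimum at $z$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $u=\psi-\psi'$. By \eqref{eq:conj}, $u$ and $w$ have the same maximum and the same minimum. Since $D'-D=u(y)-w(x)$, this gives the first inequality in (b). For almost every $y$,
\begin{equation}\label{eq:sandwich}
w(Sy)=u(y)-D'(Sy,y),\qquad w(S'y)=u(y)+D(S'y,y).
\end{equation}
Hence $\int D(S'y,y)\,dm(y)\leq J$.

We apply \eqref{eq:basic} to $\psi$, with $v=-\nabla\psi'(y)$, and integrate over a segment $\ell$ parallel to $e$. Taking $\theta$ to be a small multiple of $\int_\ell|\partial_eu|$, we obtain, for almost every such segment,
\begin{equation}\label{eq:line}
\Big(\int_\ell|\partial_eu|\Big)^2\leq C\int_\ell D(S'y,y).
\end{equation}
It follows that $W_1(\nu,\nu')\leq\int d(Sy,S'y)\,dm\leq C\int|\nabla u|\,dm\leq C\sqrt J$.

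Because $M$ is connected, some chart contains a segment across which $u$ changes by at least $\osc u/C$. As $u$ is Lipschitz, the same holds, with a larger constant, on all parallel segments in a tube of radius $\osc u/C$. Integrating \eqref{eq:line} over the tube gives $(\osc u)^{n+1}\leq CJ$, which completes (a).

Now (b) follows from $J\leq\|\nu-\nu'\|\osc w$ and $J\leq CW_1(\nu,\nu')$. Part (c) follows from Lemma \ref{lemm:approx}, since $D(x,T'x)\leq\osc w$.

For (d), let $a>w(z')$. Then $\nu'(w>a)\leq\nu(w>a)$, whereas $w\circ S\leq u\leq w\circ S'$ by \eqref{eq:sandwich}. So the sets $\{w\circ S>a\}$ and $\{w\circ S'>a\}$ agree almost everywhere. Letting $a$ range over the rationals, we see that $w\circ S=w\circ S'$ almost everywhere on $\{u>w(z')\}$. At such points $D(S'y,y)=0$, so $\nabla u=0$. Thus $(u-w(z'))_+$ is constant, and it is zero because $\min u=\min w\leq w(z')$. Hence $\max w=\max u=w(z')$. The statement about $z$ is symmetric.
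\end{proof}

\begin{lemm}\label{lemm:sharp}
Fix $y\in M$, and write $p(x)=\exp_y^{-1}x$ for $x$ off the cut locus of $y$. Let $L$ be large.
\begin{enumerate}
\item[(a)] Outside of a set of $x$ of measure $C/L$, we have, for all $|v|\leq L^{-4}$,
\[ |c(x,\exp_yv)-c(x,y)+\bangle{p(x),v}|\leq C|v|^{5/4}. \]
\item[(b)] Let $0<s\leq L^{-10}$, and let $D$ be any defect. The set of $x$ such that $D(x,y)\leq s$, and also $D(x,y')\leq s$ for some $y'$ with $d(y,y')\geq Ls$, has measure at most $C/L$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Apply Lemma \ref{lemm:approx} to the potential $\varphi=c(\cdot,y)$, whose defect satisfies $D(x,y')\leq Cd(y,y')$. Outside of a set of measure $C\delta^{1/4}$, every minimizing geodesic from $x$ to $B(y,\delta)$ has initial velocity within $\delta^{1/4}$ of that of the geodesic from $x$ to $y$. The final velocities are then $C\delta^{1/4}$-close. We discard these sets for $\delta=2^{-j}L^{-4}$, $j\geq0$, which removes measure at most $C/L$. For the remaining $x$, the derivative of $\theta\mapsto c(x,\exp_y\theta v)$ is $-\bangle{p(x),v}+O(|v|^{5/4})$ almost everywhere on $[0,1]$, and we integrate.

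(b) If $d(y,y')\geq L^{-4}$, then $\Delta_s(x)\geq L^{-4}/C$. By Lemma \ref{lemm:approx}, such $x$ have measure at most $CL^4\sqrt s\leq C/L$. So assume that $y'=\exp_yv$ with $Ls\leq|v|\leq L^{-4}$, and that (a) holds at $x$. For any $\bar x$ off the cut locus with $D(\bar x,y)\leq s$, inequality \eqref{eq:semiconcave} and part (a) give
\begin{align*}
0&\leq D(\bar x,y')\leq s-\bangle{p(\bar x),v}+C|v|^2+\psi(y)-\psi(y'),\\
s&\geq D(x,y')\geq-\bangle{p(x),v}-C|v|^{5/4}+\psi(y)-\psi(y').
\end{align*}
Subtracting, $\bangle{p(\bar x)-p(x),v}\leq2s+C|v|^{5/4}\leq C|v|/L$. Thus $p(x)$ lies within $C/L$ of the boundary of the convex hull of all these $p(\bar x)$. This convex set does not depend on $x$ and lies in a ball of radius $\diam M$, so its inner $C/L$-collar has volume at most $C/L$. Since $\exp_y$ is Lipschitz on this ball, we are done.
\end{proof}

\section{Proof of Proposition \ref{prop:rigid}}

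We normalize $\fm$ to be a probability measure, and allow constants to depend on $\kappa$ and $\cK$. For large $h$, put
\[ r=e^{-2h},\qquad\delta=h^{-10},\qquad\eps=rh^{-13},\qquad t=h^{-10\kappa-14}. \]

We first divide $\cK$ into well separated pieces. Cover it by balls $B(\zeta_i,r)$, with $\zeta_i\in\cK$ and $1\leq i\leq\ell\leq e^{Ch^2}$. Start with $\cY_1=\cP(M)$. Given $\cY_i$, let
\[ g(a)=\fm(\cY_i\cap B(\zeta_i,a))+1/\ell. \]
Since $1/\ell\leq g\leq2$ and $(1+\delta)^{\lfloor r/(2\eps)\rfloor}>2\ell$, there is $a\in[r,2r-2\eps]$ with $g(a+2\eps)\leq(1+\delta)g(a)$. We set
\[ A_i=\cY_i\cap B(\zeta_i,a),\quad\Sigma_i=(\cY_i\cap B(\zeta_i,a+2\eps))\setminus A_i,\quad\cY_{i+1}=\cY_i\setminus(A_i\cup\Sigma_i). \]
Then $\Sigma=\bigcup_i\Sigma_i$ has measure at most $2\delta$, and $\cK\subset\Sigma\cup\bigcup_iA_i$. The sets $A_i$ lie in $\cO$, have diameter at most $4r$, and are $2\eps$-separated. Their open $\eps$-neighborhoods $A_i^\eps$ are therefore disjoint, and $A_i^\eps\setminus A_i\subset\Sigma$.

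Fix $i$ with $\fm(A_i)>0$. If a bump $f$ of level $h$ has $\int f\,d\zeta_i<h^{-6}$, then
\[ \Phi_f(\mu,s)\leq h^{-6}+2re^h\leq h^{-5}\qquad\text{for all }\mu\in A_i, \]
and \eqref{eq:rigid} is automatic. At most $Ch^6$ bumps remain. Take one of them, and take $s=e^{-j}$ with $j$ an integer in $[0,h^2]$. Put $s^+=C_Ms/t$. By Theorem \ref{theo:mather}, along any geodesic with both ends in $A_i$,
\begin{equation}\label{eq:monotone}
\Phi_f(\mu_t,s)\leq\Phi_f(\mu_1,s^+)+e^hd^W(\mu_0,\mu_1)\leq\Phi_f(\mu_1,s^+)+4e^{-h}.
\end{equation}

Choose a quantile $\theta$ such that
\[ \fm(A_i\cap\{\Phi_f(\cdot,s^+)<\theta\})\leq\delta\,\fm(A_i)\leq\fm(B),\qquad B:=A_i\cap\{\Phi_f(\cdot,s^+)\leq\theta\}. \]
By \eqref{eq:BM}, $Z_t(A_i,B)$ has measure at least $(1-\delta)\fm(A_i)$. It lies in $A_i^\eps$ because $4rt<\eps$, and on it $\Phi_f(\cdot,s)\leq\theta+4e^{-h}$ by \eqref{eq:monotone}. Consequently, all $\mu\in A_i$ outside of a set of measure $2\delta\,\fm(A_i)+\fm(A_i^\eps\setminus A_i)$ satisfy
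\begin{equation}\label{eq:quantile}
\Phi_f(\mu,s)-4e^{-h}\leq\theta\leq\Phi_f(\mu,s^+).
\end{equation}

Let $X_h$ be the union of $\Sigma$, the null sets among the $A_i$, and these exceptional sets over all $i$, $f$ and $j$. Then $\fm(X_h)\leq Ch^8\delta=Ch^{-2}$. Two points of $\cK\setminus X_h$ at distance at most $e^{-3h}<2\eps$ lie in the same $A_i$. Rounding $s$ up to a power of $e$ and using \eqref{eq:quantile}, we see that they satisfy \eqref{eq:rigid} with $b=10\kappa+15$. Thus each set $\cK\setminus\bigcup_{h\geq h_0}X_h$ is rigid. By the Borel-Cantelli lemma, these sets cover almost all of $\cK$. \qed

\section{Proof of Proposition \ref{prop:finite}}

\subsection{Splitting a Cluster}

Let $\nu^0$ be a positive measure of mass $1-\lambda$, and put $\nu^z=\nu^0+\lambda\delta_z$. Let $\nu$ be one of these measures. By Lemma \ref{lemm:stab}(b), there is $C_0=C_0(M)$ such that
\[ \|D^z-D\|_\infty\leq s:=C_0\lambda^{1/n}\qquad\text{for all }z. \]

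\begin{lemm}\label{lemm:split}
Let $L$ be large in terms of $M$, suppose that $s\leq L^{-8n-14}$, and put $\tau=sL^{-2n-2}$. Let $\Omega$ be a Borel set with $m(\Omega)\geq L^{-1/2}$ and $T(\Omega)\subset B(y,s)$ for some $y$. Then for all $z$ in a subset of $\Omega$ of measure at least $m(\Omega)/2$,
\begin{equation}\label{eq:split}
(m\otimes m)\{(x,x')\in\Omega^2:d(T^zx,T^zx')>\tau\}\geq c_0\,m(\Omega)^2,
\end{equation}
where $c_0=\frac14(3^n+1)^{-2}$.
\end{lemm}

\begin{proof}
Suppose that \eqref{eq:split} fails on a set $\Omega_1\subset\Omega$ of measure greater than $m(\Omega)/2$. Choose $x_0$ uniformly in $\Omega$ and $x_1,\dots,x_\ell$ uniformly in $\Omega_1$, all independently, with $\ell=3^n+1$. For $i\geq1$ we write $\varphi_i,\psi_i,D_i,T_i$ for the objects attached to $\nu^{x_i}$, and put $y_i=T_ix_0$. With probability at least $1-2c_0\ell^2=\frac12$,
\begin{equation}\label{eq:inert}
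d(T_ix_j,y_i)\leq\tau\qquad\text{for all distinct }i,j\geq1.
\end{equation}

On $\Omega$ we have $D(\cdot,y)\leq C_1s$, for some $C_1=C_1(M)\geq1$. Put $r=C_1Ls$. Each of the following holds with probability $1-O(L^{-1/2})$.
\begin{enumerate}
\item[(i)] For all $i\geq0$, every $y'$ with $D(x_i,y')\leq s$ lies in $B(y,r)$.
\item[(ii)] The estimate of Lemma \ref{lemm:sharp}(a) holds at every $x_i$.
\item[(iii)] For distinct $i,j\geq1$, we have $m\{y'\in B(y,r):D_j(x_i,y')\leq L\tau\}<\lambda$.
\end{enumerate}
The first two follow from Lemma \ref{lemm:sharp}. For (iii), fix $x_j$. By Fubini's theorem and Lemma \ref{lemm:approx} for $\psi_j$, the integral of the left hand side over all $x_i\in M$ is at most $Cr^n\sqrt{L\tau/r}\leq C\lambda/L$, and we apply Markov's inequality. We now fix points satisfying \eqref{eq:inert} and (i)--(iii).

By (i), the points $y_i$ lie in $B(y,r)$. So does the cell $\{D_i(x_i,\cdot)=0\}$, which has measure at least $\lambda$. On this cell, $D_j(x_i,\cdot)\leq\osc(\varphi_i-\varphi_j)$. Hence (iii) gives $\osc(\varphi_i-\varphi_j)>L\tau$. By Lemma \ref{lemm:stab}(d), $\varphi_i-\varphi_j$ is largest at $x_i$ and smallest at $x_j$.

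Let $F_i=c(\cdot,y_i)-\psi_i(y_i)$. Then $F_i\geq\varphi_i$ everywhere, and by \eqref{eq:inert}, $F_i(x_j)\leq\varphi_i(x_j)+C\tau$ for $j\neq i$, $j\geq 1$. Put $p_l=\exp_y^{-1}x_l$ for $1\leq l\leq\ell$. Since $r^{5/4}\leq C\tau$, condition (ii) provides an affine function $g=g_{ij}$ on $T_yM$ with
\[ |(F_i-F_j)(x_l)-g(p_l)|\leq C\tau\qquad\text{for all }l. \]
Thus, up to errors of size $C\tau$, the value $g(p_l)$ equals $(\varphi_i-\varphi_j)(x_l)$ when $l\neq i,j$, is at least this number when $l=i$, and is at most this number when $l=j$. It follows that
\[ g(p_j)-C\tau\leq g(p_l)\leq g(p_i)+C\tau\quad\text{for all }l,\qquad g(p_i)-g(p_j)\geq(L-C)\tau. \]

Let $\cC=\conv\{p_1,\dots,p_\ell\}$. For large $L$, the oscillation of $g$ on $\cC$ is less than $2(g(p_i)-g(p_j))$. Hence the subsets $\frac23p_i+\frac13\cC$ and $\frac23p_j+\frac13\cC$ of $\cC$ are disjoint whenever $i\neq j$. Comparing volumes in the affine span of $\cC$ gives $\ell\leq3^n$, a contradiction.
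\end{proof}

\subsection{Conclusion of the Proof}

By Fubini's theorem, we may fix masses $\lambda_k$ satisfying \eqref{eq:masses}, so that only the points $z_k$ are random. We write $\omega\in E$ when the corresponding $\mu$ lies in $E$. Let $\cF_K$ be generated by $z_1,\dots,z_K$, and put $\pi_K=\bP(E|\cF_K)$. Below, $K$ runs over powers of $2$ and is large in terms of $M$, the masses and $E$. The positive constants $c_1,c_2,\dots$ depend only on $n$.

Put $h=\lfloor K/(15n\beta)\rfloor$. If $\omega$ and $\omega'$ have the same first $K$ points, then $\|\nu-\nu'\|\leq2R_K$, so Lemma \ref{lemm:stab} gives
\begin{equation}\label{eq:close}
\int d(Tx,T'x)\,dm(x)\leq e^{-7h},\qquad d^W(\mu,\mu')\leq e^{-3h}.
\end{equation}

\smallskip
\emph{Step 1: choice of scales.} Fix $\omega_*\in E$, and put $q_K=Q(\mu_*,e^{-h/2})$. Call $K$ \emph{good} if
\[ q_K\geq K^{-2}\qquad\text{and}\qquad Q(\mu_*,e^{-40h})\geq q_K/256. \]
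We claim that if $\sum_kQ(\mu_*,e^{-k})=\infty$, then $\sum_{K\text{ good}}Kq_K=\infty$.

Indeed, $\sum_KKq_K=\infty$ by monotonicity. We always have $q_{128K}\leq q_K$, and $q_{128K}<q_K/256$ when the second condition fails. Summing $128Kq_{128K}$ gives
\[ \sum_{K\leq K_1}Kq_K\leq O(1)+\frac12\sum_{K\leq K_1}Kq_K+128\sum\nolimits'Kq_K, \]
where the last sum is over those $K$ which satisfy the second condition. So that sum diverges. The terms violating the first condition have a finite sum, and the claim follows.

\smallskip
\emph{Step 2: a cluster in a known place.} Fix a large good $K$, and write $q=q_K$. There is a bump $f$ of level $h$, with center $y$, which equals $1$ on a ball of radius $e^{-40h}$ and $\mu_*$-mass at least $q/256$. Thus $\Phi_f(\mu_*,2e^{-40h})\geq(q/256)^2$. Let
\[ H=T_*^{-1}(B(y,e^{-h/2})),\qquad\text{so that }m(H)\leq q. \]

Now let $\omega\in E$ be any configuration with the same first $K$ points as $\omega_*$. By \eqref{eq:close}, $T^{-1}(B(y,4e^{-h}))$ lies in $H$ up to a set of measure $e^{-h}$. Hence $\mu(B(y,4e^{-h}))\leq2q$, and
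\begin{equation}\label{eq:total}
\Phi_f(\mu,e^{-h})\leq4q^2.
\end{equation}
On the other hand, $h^{-5}=o(q^2)$, so rigidity gives $\Phi_f(\mu,e^{-35h})\geq c_1q^2$. There is therefore $y'$ with $f(y')\mu(B(y',e^{-35h}))\geq c_1q/2$. This ball lies in $B(y,4e^{-h})$, so has mass at most $2q$. We conclude that $\Omega=T^{-1}(B(y',e^{-35h}))$ satisfies
\[ m(\Omega)\geq c_2q,\qquad f\geq c_2\text{ on }T(\Omega),\qquad m(\Omega\setminus H)\leq e^{-h}. \]

\smallskip
\emph{Step 3: moving an atom into the cluster.} For $K<k\leq2K$, put
\[ L=K^6,\qquad s_k=C_0\lambda_k^{1/n}\in[e^{-31h},e^{-14h}],\qquad\tau_k=s_kL^{-2n-2}. \]
Lemma \ref{lemm:split} applies to $\Omega$ and the configurations $\omega^{k,z}$. Let $z$ satisfy \eqref{eq:split}, and let $\mu^z$ correspond to $\omega^{k,z}$.

If $d(T^zx,T^zx')\leq\tau_k$, then $D(x',T^zx)\leq Cs_k$. For each fixed $x$, Lemma \ref{lemm:sharp}(b) then gives $d(Tx',T^zx)\leq CLs_k$, except for a set of $x'$ of measure $C/L$. The same holds with $x$ and $x'$ exchanged. Thus, apart from a set of pairs of measure $C/L$,
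\[ d(T^zx,T^zx')\leq\tau_k\quad\Longrightarrow\quad d(Tx,Tx')\leq CLs_k. \]
Every pair in $\Omega^2$ satisfies the inequality on the right, while a proportion $c_0$ of these pairs violates the one on the left. Using \eqref{eq:close} to replace $f(T^zx)$ by $f(Tx)$, we get
\[ \Phi_f(\mu^z,\tau_k)\leq\Phi_f(\mu,CLs_k)-c_0c_2^3q^2+C/L+e^{-6h}. \]
The last two terms are $o(q^2)$. If $\omega^{k,z}\in E$, we may apply \eqref{eq:rigid} to $\mu$ and $\mu^z$, and find
\begin{equation}\label{eq:drop}
\Phi_f(\mu,CLs_k)-\Phi_f(\mu,h^{-b}\tau_k)\geq c_3q^2.
\end{equation}

The intervals $(h^{-b}\tau_k,CLs_k]$ lie in $(0,e^{-h}]$, and have length $O(\log K)$ on a logarithmic scale. By \eqref{eq:masses}, no point lies in more than $o(K)$ of them. As $\Phi_f(\mu,\cdot)$ is nondecreasing, \eqref{eq:total} shows that \eqref{eq:drop} holds for only $o(K)$ values of $k$. For every other $k$, all $z$ satisfying \eqref{eq:split} have $\omega^{k,z}\notin E$. Hence
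\begin{equation}\label{eq:exit}
\sum_{K<k\leq2K}m\{z\in H:\omega^{k,z}\notin E\}\geq c_4Kq.
\end{equation}

\smallskip
\emph{Step 4: summation.} Let $g_k(z)=\bP(\omega^{k,z}\in E|\cF_K)$. All conditional expectations here are evaluated at $\omega_*$, by integrating over $z_{K+1},z_{K+2},\dots$. The set $H$ does not depend on $\omega$, and \eqref{eq:exit} holds for each $\omega\in E$ with the given first $K$ points. Therefore
\[ \sum_{K<k\leq2K}\int_H(\pi_K-g_k)\,dm\geq\pi_Kc_4Kq-(1-\pi_K)Kq\geq\tfrac12c_4Kq, \]
provided that $\pi_K$ is close enough to $1$. Given $\cF_K$, the variables $g_k(z_k)-\pi_K$ are the projections of $\pi_{2K}-\pi_K$ onto the mutually orthogonal spaces of mean zero functions of $z_k$. By the Cauchy-Schwarz and Bessel inequalities,
\[ \tfrac14c_4^2Kq_K\leq\sum_{K<k\leq2K}\int_M(g_k-\pi_K)^2\,dm\leq\bE[(\pi_{2K}-\pi_K)^2|\cF_K]. \]
Since $\pi_K$ is a bounded martingale, the right hand side is almost surely summable over $K$, and $\pi_K\to1$ almost surely on $E$. So $\sum_{K\text{ good}}Kq_K<\infty$ for almost every $\omega_*\in E$, and Step 1 completes the proof. \qed

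\section{Proof of Proposition \ref{prop:infinite}}

The masses are now random again, and constants may depend on $\beta$. Suppose that the event
\[ \cE=\Big\{\sum_kQ(\mu,e^{-k})<\infty\Big\} \]
has positive probability. We will show that, on $\cE$, a typical point $Tx$ is held in place by finitely many atoms of $\nu$. We will then increase the number of atoms needed for this, until it becomes too large.

\subsection{Late Atoms Do Not Interfere}

Put $a_0=1/(2n\beta)$. For $0<a\leq a_0$, we say that the index $l$ \emph{$a$-hits} $x$ if there is $y$ with
\[ D(x,y)\leq e^{-al}\qquad\text{and}\qquad D(z_l,y)\leq e^{-al}. \]
In this section $\cF_l$ is generated by all of the masses and by $z_1,\dots,z_l$.

\begin{lemm}\label{lemm:nohit}
Let $\xi$ be a random point of $M$ such that $(z_l)_{l\geq l_0}$ is independent of $(\xi,\cF_{l_0-1})$. Suppose that the law of $\xi$ given $\omega$ has density at most $\Lambda$. Then
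\[ \bP(\cE\text{ holds and some }l\geq l_0\text{ $a$-hits }\xi)\leq C_a\Lambda e^{-al_0/4}+o(1) \]
as $l_0\to\infty$, where the $o(1)$ does not depend on $\xi$.
\end{lemm}

\begin{proof}
Let $D_l,T_l,\mu_l$ be attached to the $\cF_{l-1}$-measurable measure $\sum_{i<l}\lambda_i\delta_{z_i}+R_{l-1}m$. By \eqref{eq:masses} and Lemma \ref{lemm:stab}(b), almost surely
\begin{equation}\label{eq:predict}
\|D-D_l\|_\infty\leq e^{-al}\qquad\text{for all large }l.
\end{equation}
By Lemma \ref{lemm:approx}, there is an $\cF_{l-1}$-measurable set $N_l$, with $m(N_l)\leq Ce^{-al/4}$, such that for $x\notin N_l$,
\[ D_l(x,y)\leq2e^{-al}\quad\Longrightarrow\quad d(y,T_lx)\leq e^{-al/4}. \]
The probability that $\xi$ or $z_l$ lies in $N_l$ for some $l\geq l_0$ is at most $C_a\Lambda e^{-al_0/4}$. The probability that \eqref{eq:predict} fails for some $l\geq l_0$ is $o(1)$. Outside of these events, a hit by $l\geq l_0$ implies the event
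\[ G_l=\{d(T_lz_l,T_l\xi)\leq2e^{-al/4}\}. \]

Given $\cF_{l-1}$ and $\xi$, the event $G_l$ has probability at most $q_l:=Q(\mu_l,2e^{-al/4})$. By \eqref{eq:predict}, for large $l$ we have $d(Tx,T_lx)\leq e^{-al/4}$ off $N_l$, and so
\[ q_l\leq Q(\mu,3e^{-al/4})+Ce^{-al/4}. \]
Hence $\sum_lq_l<\infty$ almost surely on $\cE$. For any $\eta>0$,
\[ \sum_{l\geq l_0}\bP\Big(G_l\cap\Big\{\sum_{i=l_0}^lq_i\leq\eta\Big\}\Big)\leq\bE\sum_{l\geq l_0}q_l\,\mathbf 1\Big\{\sum_{i=l_0}^lq_i\leq\eta\Big\}\leq\eta, \]
while $\bP(\cE\cap\{\sum_{l\geq l_0}q_l>\eta\})\to0$. This proves the lemma.
\end{proof}

We call a pair $(\omega,x)$ \emph{regular} if \eqref{eq:masses} holds, the $z_i$ are distinct, $\varphi$ is differentiable at $x$, the point $y=Tx$ is not a cut point of $x$, and for each $a$ only finitely many indices $a$-hit $x$. By Lemma \ref{lemm:nohit} with $\xi$ independent and uniform, $(\bP\otimes m)$-almost every pair in $\cE\times M$ is regular.

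For a regular pair, the set of \emph{active} indices $I=\{i:D(z_i,y)=0\}$ is finite. Let $P_i(y)$ be the compact set of minimizing vectors from $y$ to $z_i$, and put $p=\exp_y^{-1}x$.

\begin{lemm}\label{lemm:firstorder}
For a regular pair, $p\in\cC:=\conv\bigcup_{i\in I}P_i(y)$.
\end{lemm}

\begin{proof}
Let $\psi_I=\min_{i\in I}[c(z_i,\cdot)-\varphi(z_i)]$. Then $\psi_I\geq\psi$, with equality on the cells of the active atoms. For small $r$, let $l$ be the largest integer with $e^{-a_0l}\geq C_1r$, where $C_1$ is a large constant. If $i\leq l$ is not active, then $D(z_i,y)>C_1r$. For large $i$ this is because $i$ does not $a_0$-hit $x$, and for the finitely many others it is because $r$ is small. So the cell of $z_i$ misses $B(y,2r)$.

The active cells therefore cover this ball up to measure $R_l$, and $R_l^{1/n}=r^{2+o(1)}$. It follows that $I\neq\emptyset$ and, by the Lipschitz bounds, that $\psi_I-\psi=o(r)$ on $B(y,r)$. Since $c(x,\cdot)-\varphi(x)$ touches $\psi$ from above at $y$, the vector $-p$ is a supergradient of $\psi$ at $y$, and hence also of $\psi_I$. The superdifferential of $\psi_I$ at $y$ is $-\cC$.
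\end{proof}

We say that $x$ \emph{needs} $i\in I$ if $p\notin\conv\bigcup_{l\in I\setminus\{i\}}P_l(y)$. The \emph{order} of the pair is the number of indices which $x$ needs.

If $\cC$ has empty interior, Carath\'eodory's theorem shows that the order is at most $n$. The superdifferential of $\psi$ at $y$ contains $-\cC$, and it has nonempty interior for only countably many $y$, by semiconcavity. On $\cE$ the measure $\mu=T_*m$ has no atoms. We conclude that
\begin{equation}\label{eq:order}
\text{almost every pair in }\cE\times M\text{ has order at most }n.
\end{equation}

\subsection{General Position}

Fix $r\geq1$, put $\psi_0=\min_{i\leq r}[c(z_i,\cdot)-\varphi(z_i)]$, and define the \emph{front} of the first $r$ atoms by
\[ \cW=\{(\exp_yp,\ c(\exp_yp,y)-\psi_0(y)):y\in M,\ -p\in\partial\psi_0(y)\}\subset M\times\RR, \]
where $\partial$ denotes the superdifferential.

\begin{lemm}\label{lemm:general}
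Let $k>r$ and $\sigma,\delta\in(0,1)$. Consider the event that the atoms $1,\dots,r,k$ have masses at least $\delta$ and mutual distances at least $\delta$, and that $(z_k,\varphi(z_k))$ lies within distance $\sigma$ of $\cW$. Its probability is at most $C_r\sigma\delta^{-4r-1}$.
\end{lemm}

\begin{proof}
The law of $\omega$ is invariant under size-biased reordering of the atoms \cite{Pitman}. On our event, such a reordering begins with $1,\dots,r,k$ with conditional probability at least $\delta^{r+1}$. It is thus enough to prove the bound $C_r\sigma\delta^{-3r}$ when $k=r+1$.

In a chart, subtracting $C|y|^2$ makes $\psi_0$ concave. By Minty's parametrization \cite{Minty}, the graph of $\partial\psi_0$ is then locally a Lipschitz image of a bounded subset of $\RR^n$, with uniform constants. So $\cW$ is covered by $C\sigma^{-n}$ balls of radius $\sigma$, and its $\sigma$-neighborhood in $M\times\RR$ has measure at most $C\sigma$.

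Put $\alpha_i=\varphi(z_i)-\varphi(z_{r+1})$ for $i\leq r$. These numbers are bounded, and the condition of lying near $\cW$ depends only on $z_1,\dots,z_{r+1}$ and $\alpha=(\alpha_i)$. Normalize $\varphi(z_1)=0$, and use $\varphi(z_2),\dots,\varphi(z_{r+1})$ as coordinates in place of $\alpha$; this change of variables has Jacobian $\pm1$. We see that, for fixed $z_1,\dots,z_r$, the pairs $(z_{r+1},\alpha)$ satisfying the condition have measure at most $C_r\sigma$.

Next write $\nu=\sum_{i\leq r+1}\lambda_i\delta_{z_i}+R_{r+1}\tilde\nu$, where $\tilde\nu$ is independent of the first $r+1$ atoms. The density of $(\lambda_1,\dots,\lambda_r,R_{r+1})$ is
\[ \frac{\beta^{r+1}R_{r+1}^{\beta-1}}{R_1\cdots R_r}, \]
which on our event is at most $\beta^{r+1}\delta^{-r}R_{r+1}^{\beta-1}$. Fix $R_{r+1}$, $\tilde\nu$ and the $\delta$-separated points $z_1,\dots,z_{r+1}$, and compare two choices $\lambda,\lambda'$ of the first $r$ masses. Lemma \ref{lemm:stab}(a) gives
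\[ \delta^2\max_{i\leq r}|\lambda_i-\lambda_i'|^2\leq W_1(\nu,\nu')^2\leq C\sum_{i\leq r}(\alpha_i'-\alpha_i)(\lambda_i'-\lambda_i). \]
Thus $\lambda$ is a $C_r\delta^{-2}$-Lipschitz function of $\alpha$, and passing from $\alpha$ to $\lambda$ multiplies Lebesgue measure by at most $C_r\delta^{-2r}$. Integrating over the remaining variables gives the bound $C_r\sigma\delta^{-3r}$.
\end{proof}

\subsection{Increasing the Order}

Let $j$ be the essential maximum of the order on $\cE\times M$. By \eqref{eq:order}, $j\leq n$. We will produce a set of positive measure on which the order is at least $j+1$.

Consider a regular pair of order $j$, with needed indices $i_1,\dots,i_j$. By strict separation, there are $w_1,\dots,w_j\in T_yM$ with
\begin{equation}\label{eq:separate}
\bangle{w_\alpha,p}>\bangle{w_\alpha,v}\qquad\text{for all }v\in P_l(y),\ l\in I\setminus\{i_\alpha\}.
\end{equation}
These conditions are open and $j\leq n$, so we may take the $w_\alpha$ to be linearly independent. There is then a nonempty open cone of $e\in T_xM$ satisfying
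\begin{equation}\label{eq:cone}
\bangle{w_\alpha,d(\exp_y^{-1})_x\,e}>0\qquad\text{for all }\alpha.
\end{equation}
Choose $(\omega,x)$ with law $\bP\otimes m$, and then $e$ uniformly in the unit ball of $T_xM$. For some $r\geq 1$, the following event $\cS$ has positive probability: $\omega\in\cE$, the pair is regular of order $j$, $I\subset\{1,\dots,r\}$, and \eqref{eq:separate} and \eqref{eq:cone} hold for some choice of the $w_\alpha$.

Put $b_1=(8r+3)/\beta$ and $b_2=8nb_1/a_0$. For $k>r$, define
\[ \omega'=\omega^{k,x},\qquad\sigma=e^{-b_1k},\qquad\xi=\exp_x(\sigma e). \]
Then $\omega'$ has law $\bP$, and the law of $\xi$ given $\omega'$ has density at most $C\sigma^{-n}$. In particular, the law of $(\omega',\xi)$ is absolutely continuous with respect to $\bP\otimes m$. We use primes for the objects attached to $(\omega',\xi)$. As $k\to\infty$, the following hold on $\cS$ outside of an event of probability $o(1)$.
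\begin{enumerate}
\item[(i)] We have $\omega'\in\cE$, and $(\omega',\xi)$ is regular. To see the first claim, approximate $\cE$ by events in $\cF_{k-1}$.
\item[(ii)] No index $l>b_2k$ is in $I'$. An active index hits $\xi$, so this follows from Lemma \ref{lemm:nohit} with $a=a_0$ and $\Lambda=Ce^{nb_1k}$.
\item[(iii)] The point $(\xi,\varphi'(\xi))$ is not on the front of the first $r$ atoms of $\omega'$. Otherwise $(x,\varphi'(x))$ would be within $C\sigma$ of this front, and we apply Lemma \ref{lemm:general} with $\delta=e^{-2k/\beta}$. Its conditions on masses and distances hold with probability $1-o(1)$, and $\sigma\delta^{-4r-1}=e^{-k/\beta}$.
\end{enumerate}

Fix $(\omega,x,e)\in\cS$. We claim that for every large $k$ for which (i)--(iii) hold, $\xi$ needs $i_1,\dots,i_j$ and $k$ in the configuration $\omega'$.

We first identify the active indices. By Lemma \ref{lemm:stab}(b), $\|D-D'\|_\infty\leq C\lambda_k^{1/n}$. So $y'=T'\xi$ satisfies $D(x,y')\leq e^{-a_0k}$, and in particular $y'\to y$. If $l\in I'\setminus\{k\}$, then also $D(z_l,y')\leq e^{-a_0k}$. By (ii), $l\leq b_2k$, so $l$ $(a_0/b_2)$-hits $x$ in the configuration $\omega$. By regularity, $l$ belongs to a finite set which does not depend on $k$. For the members of this set outside of $I$, we have $D(z_l,y')\to D(z_l,y)>0$. Hence, for large $k$,
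\[ I'\subset I\cup\{k\}. \]

Extend each $w_\alpha$ to a continuous vector field near $y$. The sets $P_l$ are upper semicontinuous, and $\exp_{y'}^{-1}x'$ is smooth in $(y',x')$ near $(y,x)$. The only minimizing vector from $y'$ to the new $k$-th atom is $\bar p=\exp_{y'}^{-1}x$. By \eqref{eq:separate} and \eqref{eq:cone}, for large $k$ the vector $p'=\exp_{y'}^{-1}\xi$ satisfies
\[ \bangle{w_\alpha,p'}>\bangle{w_\alpha,\bar p}>\bangle{w_\alpha,v}\qquad\text{for all }v\in P_l(y'),\ l\in I\setminus\{i_\alpha\}. \]
So $p'$ is not in the convex hull of the vectors belonging to $I'\setminus\{i_\alpha\}$. By Lemma \ref{lemm:firstorder}, $i_\alpha$ is active, and $\xi$ needs it.

Finally, suppose that $p'\in\conv\bigcup_{l\in I'\setminus\{k\}}P_l(y')$. These indices are at most $r$, so $\psi_0'(y')=\psi'(y')$ and $-p'\in\partial\psi_0'(y')$. Since $\varphi'(\xi)=c(\xi,y')-\psi'(y')$, the point $(\xi,\varphi'(\xi))$ lies on the front, contrary to (iii). Thus $\xi$ needs $k$ as well, which proves the claim.

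For large $k$ we therefore have, with positive probability, that $\omega'\in\cE$ and that $(\omega',\xi)$ has order at least $j+1$. By absolute continuity, this contradicts the choice of $j$. Hence $\bP(\cE)=0$, which proves Proposition \ref{prop:infinite} and completes the proof of Theorem \ref{theo:main}. \qed

\begin{thebibliography}{99}

\bibitem{Bartal} {\sc Y.~Bartal}, {\em Probabilistic approximation of metric spaces and its algorithmic applications}, in 37th Annual Symposium on Foundations of Computer Science, IEEE, 1996, pp.~184--193.

\bibitem{Borell} {\sc C.~Borell}, {\em Convex measures on locally convex spaces}, Ark. Mat., 12 (1974), pp.~239--252.

\bibitem{Chodosh} {\sc O.~Chodosh}, {\em A lack of Ricci bounds for the entropic measure on Wasserstein space over the interval}, J. Funct. Anal., 262 (2012), pp.~4570--4581.

\bibitem{CMS} {\sc D.~Cordero-Erausquin, R.~J. McCann, and M.~Schmuckenschl\"ager}, {\em A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math., 146 (2001), pp.~219--257.

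\bibitem{DG} {\sc L.~Danzer and B.~Gr\"unbaum}, {\em \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L. Klee}, Math. Z., 79 (1962), pp.~95--99.

\bibitem{DM} {\sc A.~Delalande and Q.~M\'erigot}, {\em Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J., 172 (2023), pp.~3321--3357.

\bibitem{KLM} {\sc J.~Kitagawa, C.~Letrouit, and Q.~M\'erigot}, {\em Stability of optimal transport maps on Riemannian manifolds}, arXiv:2504.05412.

\bibitem{LS} {\sc F.~L\'eger and M.~Sylvestre}, {\em A synthetic approach to comparison principles for variational problems, with applications to optimal transport}, arXiv:2506.18884.

\bibitem{LV} {\sc J.~Lott and C.~Villani}, {\em Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. (2), 169 (2009), pp.~903--991.

\bibitem{Martin} {\sc A.~Martin}, {\em Curvature condition on the Wasserstein space over a closed Riemannian manifold}, arXiv:2611.20989.

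\bibitem{McCann} {\sc R.~J. McCann}, {\em Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal., 11 (2001), pp.~589--608.

\bibitem{Minty} {\sc G.~J. Minty}, {\em Monotone (nonlinear) operators in Hilbert space}, Duke Math. J., 29 (1962), pp.~341--346.

\bibitem{Ohta} {\sc S.~Ohta}, {\em $(K,N)$-convexity and the curvature-dimension condition for negative $N$}, J. Geom. Anal., 26 (2016), pp.~2067--2096.

\bibitem{Otto} {\sc F.~Otto}, {\em The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations, 26 (2001), pp.~101--174.

\bibitem{Pitman} {\sc J.~Pitman}, {\em Random discrete distributions invariant under size-biased permutation}, Adv. in Appl. Probab., 28 (1996), pp.~525--539.

\bibitem{vRS} {\sc M.-K. von Renesse and K.-T. Sturm}, {\em Entropic measure and Wasserstein diffusion}, Ann. Probab., 37 (2009), pp.~1114--1191.

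\bibitem{Sethuraman} {\sc J.~Sethuraman}, {\em A constructive definition of Dirichlet priors}, Statist. Sinica, 4 (1994), pp.~639--650.

\bibitem{Sturm1} {\sc K.-T. Sturm}, {\em On the geometry of metric measure spaces. I, II}, Acta Math., 196 (2006), pp.~65--131 and 133--177.

\bibitem{Sturm2} {\sc K.-T. Sturm}, {\em Entropic measure on multidimensional spaces}, arXiv:0901.1815.

\bibitem{Sturm3} {\sc K.-T. Sturm}, {\em Wasserstein diffusion on multidimensional spaces}, arXiv:2401.12721.

\bibitem{Villani} {\sc C.~Villani}, {\em Optimal Transport: Old and New}, vol.~338 of Grundlehren der Mathematischen Wissenschaften, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
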